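\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{{\cal S}}
\newcommand{\D}{{\cal D}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arsinh}{arsinh}
\begin{document}
\baselineskip=15pt
\title{{\bf The Lax Determinant of the Short Pulse Hierarchy\\ and Global Existence at Critical Regularity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We evaluate the Fredholm determinant of the scalar Lax operator of the Short Pulse hierarchy. Its expansion at infinity gives the local charges. Its expansion at zero gives a closed formula for all the nonlocal charges, which answers a question of Brunelli. The determinant also controls Sobolev norms of fractional order. We use it to prove that the Short Pulse equation is well posed in the scaling critical space $B^{3/2}_{2,1}$, globally in time under an explicit smallness condition. This space is optimal in the critical Besov scale: all small smooth data in $B^{1+1/p}_{p,r}$ give global smooth solutions if and only if $r=1$ and $p\le2$.

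\section{Introduction:}

A light pulse lasting only a few optical cycles has no slowly varying envelope, so a model for it has to follow the electric field itself. Such a model is the short pulse (SP) equation of Sch\"afer and Wayne \cite{sw},
\begin{equation}
u_{xt}=u+\frac16\,(u^3)_{xx}\;.\label{sp}
\end{equation}
Sakovich and Sakovich \cite{ss} found a matrix Lax pair for it and related it to the sine-Gordon equation. In Ref.~\cite{br} Brunelli placed (\ref{sp}) and the elastic beam (EB) equation
\begin{equation}
u_t=\left[\frac{u_{xx}}{(1+u_x^2)^{3/2}}\right]_x\label{eb}
\end{equation}
in one bi-Hamiltonian hierarchy,
\begin{equation}
u_{t_n}=\D_1\gamma_{n+1}=\D_2\gamma_n\;,\quad \gamma_n=\frac{\delta H_n}{\delta u}\;,\quad
\D_1=\partial\;,\quad \D_2=\partial^{-1}+u_x\partial^{-1}u_x\;.\label{lenard}
\end{equation}
Here $\partial^{-1}$ has the kernel $\frac12\sgn(x-x')$, $H_1=\frac12\int u^2$, and $H_0=-E$ with $E=\int(\sqrt{1+u_x^2}-1)$. The flows $n=1$ and $n=-1$ are the SP and EB equations.

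Brunelli's Lax operator is $M=\D_2\D_1^{-1}$. Its Adler traces give the local charges $H_n$, $n\le0$, but not the nonlocal series $n\ge1$, and he asked how to obtain that series from $M$. Nonlocal densities have since been computed order by order from the Riccati equations of matrix Lax pairs \cite{feng,mat2}. We are not aware of a construction from $M$, or of a formula for general $n$.

The charges are also the basis of the global theory of (\ref{sp}). The equation is locally well posed in $H^s$ for $s>3/2$ \cite{sw,ssk}. Pelinovsky and Sakovich \cite{ps} used $H_1$, $H_0$ and $H_{-1}$ to prove global existence for data in $H^2$ with $EH_{-1}<1/16$. Small localized data of higher regularity have modified scattering \cite{oka}. Large solutions can break, that is, $u_x$ can become infinite in finite time while $u$ stays bounded \cite{lps}. The symmetry
\begin{equation}
u(x,t)\mapsto\lambda^{-1}u(\lambda x,t/\lambda)\label{scale}
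\end{equation}
makes the Besov spaces $B^{1+1/p}_{p,r}$ critical, among them $H^{3/2}=B^{3/2}_{2,2}$. This regularity lies halfway between those measured by $H_0$ and $H_{-1}$, and we know of no earlier global result for strong solutions below $H^2$.

In this paper we treat both problems with the determinant
\begin{equation}
\Delta(m)=\det\left[(1-m^2M)(1-m^2\partial^{-2})^{-1}\right]\;,\quad m>0\;.\label{det0}
\end{equation}
In Sec.~2 we construct a conserved functional $G(m)$. In Sec.~3 we prove that $\Delta=e^{mG}$ and extract both series of charges (Theorem~\ref{t1}). In Sec.~4 we prove local and global well-posedness in $B^{3/2}_{2,1}$ (Theorem~\ref{t2}). In Sec.~5 we determine all the critical Besov spaces in which smallness prevents breaking (Theorem~\ref{t3}). Sec.~6 contains our conclusions.

Several of our tools are adapted from other settings. The functional $G$ is built in the manner of the Gardner transformation \cite{mgk}. The equation behind it is the bicycle equation, whose relation to monodromy and integrable curve flows is described in \cite{flt,blpt}. The reduction of a Fredholm determinant to a Jost function goes back to \cite{jp}; see also \cite{gm}. Conserved quantities of fractional order were obtained for the KdV, mKdV and nonlinear Schr\"odinger equations by Killip, Vi\c san and Zhang \cite{kvz} and by Koch and Tataru \cite{kt}. The role of $r=1$ in the local theory is known for the Camassa-Holm equation \cite{dan,glmy}, and our data for $r>1$ are of the type used in \cite{glmy}.

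\section{The Generating Charge:}

The field $u$ is real and defined on $\R$. We denote the $L^2$ norm by $\|\cdot\|$ and the Schwartz class by $\Sch$, and we set
\[
q=u_x\;,\quad F=\sqrt{1+q^2}\;,\quad w=\arctan q\;.
\]
For smooth solutions, (\ref{sp}) gives
\begin{equation}
q_t=\tfrac12u^2q_x+uF^2\;,\quad w_t-\tfrac12u^2w_x=u\;,\quad F_t=\left(\tfrac12u^2F\right)_x\;.\label{forms}
\end{equation}
For $m>0$ and $q\in L^2$ we define $g\in H^1$ and $G(m)$ by
\begin{equation}
g_x+m\sinh g=mq\;,\qquad G(m)=\int dx\,(\cosh g-1)\;.\label{g}
\end{equation}

Let us check that this makes sense. If $g,g'$ correspond to $q,q'$, then $z=g-g'$ satisfies $z_x+maz=m(q-q')$ with a function $a\ge1$. Hence
\begin{equation}
|g-g'|\le k_m*|q-q'|\;,\qquad k_m(x)=me^{-mx}\,1_{x>0}\;,\label{contr}
\end{equation}
which gives uniqueness. For compactly supported $q$ we solve (\ref{g}) with $g=0$ to the left of the support. The bound (\ref{contr}) with $q'=0$ shows that $g$ is global and decays. For general $q$ we approximate and use (\ref{contr}) again. The operator $\partial+m\cosh g:H^1\to L^2$ is invertible, so $g$ depends smoothly on $(m,q)$. Finally, $g$ decreases wherever $\sinh g>\|q\|_\infty$ and increases wherever $\sinh g<-\|q\|_\infty$. Since $g(-\infty)=0$,
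\begin{equation}
\|\sinh g\|_\infty\le\|q\|_\infty\;.\label{max}
\end{equation}

Let $u\in C(I;H^3)$ solve the SP equation on a time interval $I$. From (\ref{g}),
\begin{align*}
(\partial+m\cosh g)\left(\tfrac12u^2g_x\right)&=uqg_x+\tfrac m2u^2q_x\;,\\
(\partial+m\cosh g)(u\cosh g)&=q\cosh g+mu+muq\sinh g\;,\\
(\partial+m\cosh g)\sinh g&=mq\cosh g\;.
\end{align*}
Comparing with $(\partial+m\cosh g)g_t=mq_t$ and (\ref{forms}), we find $g_t=\frac12u^2g_x+u\cosh g-m^{-1}\sinh g$. Therefore
\begin{equation}
(\cosh g)_t=\left(\frac12u^2\cosh g-\frac um\sinh g+\frac1{m^2}\cosh g\right)_x\;,\label{cons}
\end{equation}
and $G(m)$ is conserved. No condition on the mean of $u$ is needed.

To relate $G$ to the whole hierarchy, take $u\in\Sch$. Let $\tilde g$ solve the reflected equation $-\tilde g_x+m\sinh\tilde g=mq$. Both $g$ and $\tilde g$ lie in $\Sch$, by (\ref{contr}) and their equations. The functions $g_\pm=(g\pm\tilde g)/2$ satisfy
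\[
g_{+,x}=-m\cosh g_+\sinh g_-\;,\qquad g_{-,x}=mq-m\sinh g_+\cosh g_-\;.
\]
We put
\begin{equation}
b=\tanh g_+\;,\quad c=\frac{\cosh g_-}{\cosh g_+}\;,\quad \gamma=m\,\frac{\sinh g_-}{\cosh g_+}\;.\label{bc}
\end{equation}
Differentiation gives
\[
b_x=-\gamma\;,\quad c_x=q\gamma\;,\quad \gamma_x=m^2(qc-b)\;,\quad (-\partial+m\cosh g)\,b=m\sinh g\;.
\]
By the last relation, $\delta G=\int\sinh g\,\delta g=\int b\,\delta q$. Since $b$ and $c-1$ decay, the first three then give
\begin{equation}
\frac{\delta G}{\delta u}=\gamma\;,\qquad (\D_1-m^2\D_2)\,\gamma=m^2u_x\;.\label{pencil}
\end{equation}
Let $\gamma'$ be the gradient for a second value $m'$. We have $\int q\gamma=\int q\gamma'=0$, and $\D_1,\D_2$ are skew. Thus $\int\gamma'\D_2\gamma$ equals both $m^{-2}\int\gamma'\D_1\gamma$ and $m'^{-2}\int\gamma'\D_1\gamma$, so
\begin{equation}
\int dx\,\gamma'\D_1\gamma=\int dx\,\gamma'\D_2\gamma=0\;.\label{inv}
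\end{equation}
The charges $G(m)$ are therefore in involution for both Hamiltonian structures.

\section{The Lax Determinant:}

In this section $u\in\Sch$. Let $S_m=\partial(\partial^2-m^2)^{-1}$ be the operator with kernel $\frac12\sgn(x-x')e^{-m|x-x'|}$, so that $S_0=\partial^{-1}$. Since $M=\partial^{-2}+q\partial^{-1}q\partial^{-1}$, the operator in (\ref{det0}) is $1-m^2qS_0qS_m$. Taking its transpose, we define
\begin{equation}
\Delta(m)=\det\left(1-m^2S_mqS_0q\right)\;.\label{det}
\end{equation}
Both $S_mq$ and $S_0q$ are Hilbert-Schmidt on $L^2(\R,dx/(1+x^2))$. Hence (\ref{det}) is an ordinary Fredholm determinant, continuous in $q\in\Sch$. To evaluate it we may assume that $q$ is supported in a bounded interval, and work on that interval.

In terms of the regularized determinant \cite{simon}, $\Delta=\det_2(1-{\cal K})$, where ${\cal K}$ acts on pairs by ${\cal K}f=(mS_mqf_2,\,mS_0qf_1)$. We split ${\cal K}={\cal V}-{\cal P}$, with
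\begin{gather*}
{\cal V}f=\left(m\int_{-\infty}^xdx'\cosh\big(m(x-x')\big)\,qf_2\;,\ \ m\int_{-\infty}^xdx'\,qf_1\right),\qquad
{\cal P}f=l_1(f)v_1+l_2(f)v_2\;,\\
v_1=\left(\tfrac12e^{mx},0\right),\quad v_2=(0,1)\;,\quad l_1(f)=m\int dx\,e^{-mx}qf_2\;,\quad l_2(f)=\frac m2\int dx\,qf_1\;.
\end{gather*}
The operator ${\cal V}$ is of Volterra type, so $\det_2(1-{\cal V})=1$. Also $\tr{\cal P}=0$. Hence
\begin{equation}
\Delta=\det\left(1+(1-{\cal V})^{-1}{\cal P}\right)=\det\left[\delta_{ij}+l_i\left((1-{\cal V})^{-1}v_j\right)\right]_{i,j=1,2}\;.\label{two}
\end{equation}

The Volterra equations are solved by products of solutions of the spectral problem of \cite{ss},
\begin{equation}
\psi_x=\frac m2\begin{pmatrix}1&q\\ q&-1\end{pmatrix}\psi\;.\label{wki}
\end{equation}
For any two solutions $\phi,\chi$, the pair $f=\phi\circ\chi\equiv(\phi_1\chi_1+\phi_2\chi_2,\ \phi_1\chi_2+\phi_2\chi_1)$ satisfies
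\[
(2e^{-mx}\phi_1\chi_1)_x=me^{-mx}qf_2\;,\quad (2e^{mx}\phi_2\chi_2)_x=me^{mx}qf_2\;,\quad f_{2,x}=mqf_1\;.
\]
Choose $\phi=(e^{mx/2},0)$ and $\chi=(0,e^{-mx/2})$ to the left of the support, so that $\phi_1\chi_2-\phi_2\chi_1=1$ everywhere. Integrating the three relations gives $(1-{\cal V})^{-1}v_1=\frac12\phi\circ\phi$ and $(1-{\cal V})^{-1}v_2=\phi\circ\chi$. It also evaluates $l_1$ and $l_2$. For $x$ to the right of the support, (\ref{two}) becomes
\[
\Delta=\det\begin{pmatrix}e^{-mx}\phi_1^2&2e^{-mx}\phi_1\chi_1\\[2pt] \frac12\phi_1\phi_2&\phi_1\chi_2\end{pmatrix}=e^{-mx}\phi_1^2\;.
\]
On the other hand, substitution in (\ref{wki}) and use of (\ref{g}) show that
\[
\phi=\exp\left(\frac{mx}2+\frac m2\int_{-\infty}^xdx'\,(\cosh g-1)\right)\left(\cosh\frac g2\,,\ \sinh\frac g2\right).
\]
We conclude that
\begin{equation}
\log\Delta(m)=m\,G(m)\;.\label{main}
\end{equation}

Let us expand (\ref{main}) at $m=0$. For small $m$,
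\[
\log\Delta=-\sum_{k\ge1}\frac{m^{2k}}k\tr(S_mqS_0q)^k\;,
\]
and the $k$th trace is bounded by $(\|q\|_1/2)^{2k}$. Taylor's formula for the exponentials in the kernels gives an asymptotic series in $m$, which may be differentiated term by term in $u$. For $n\ge1$ we denote the coefficient of $m^{2n+1}$ by $H_n$. With $x_{2k+1}=x_1$, it is
\begin{equation}
H_n=\sum_{k=1}^n\frac{4^{-k}}{k\,(2n+1-2k)!}\int_{\R^{2k}}\!d^{2k}x\,\Big(\sum_{j=1}^k|x_{2j-1}-x_{2j}|\Big)^{2n+1-2k}\prod_{j=1}^{2k}\sgn(x_j-x_{j+1})\,q(x_j)\;.\label{hn}
\end{equation}

These are the nonlocal charges. Indeed, testing (\ref{pencil}) against $v_x$, with $v\in\Sch$, and comparing powers of $m$ gives
\begin{equation}
dH_{n+1}[v_{xx}]=dH_n[v+q\partial^{-1}qv_x]=dH_n[Mv_{xx}]\;.\label{weak}
\end{equation}
This is the recursion (\ref{lenard}) in weak form, and it holds at every $u\in\Sch$.

The constants of integration also agree. Define $\gamma_1=u$ and $\gamma_{j+1}=\partial^{-1}\D_2\gamma_j$ as in \cite{br}, and suppose that $\gamma_1,\dots,\gamma_n\in\Sch$. By (\ref{pencil}), the function $\zeta=m^{-2n}(\gamma-\sum_{j=1}^{n-1}m^{2j}\gamma_j)$ satisfies $(\D_1-m^2\D_2)\zeta=\gamma_{n,x}$. Applying $S_m$, we get
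\[
\zeta-m^2S_mqS_0q\,\zeta=S_m\gamma_{n,x}=\gamma_n-\tfrac m2\,e^{-m|\cdot|}*\gamma_n\;.
\]
The norm of $S_mqS_0q$ on $L^\infty$ is at most $\|q\|_1^2/4$. So $\zeta\to\gamma_n$ uniformly as $m\to0$, and $\delta H_n/\delta u=\gamma_n$.

For example, $n=1$ in (\ref{hn}) gives $-\frac14\iint|x-x'|q(x)q(x')=\frac12\int u^2$. For $n=2$ the two terms are $\frac14\iint|x-x'|u(x)u(x')$ and $\frac1{24}\int u^4$. When $\int u=0$ the first equals $-\frac12\int(\partial^{-1}u)^2$, and we recover the Hamiltonian of the SP equation.

Now let $m\to\infty$. Equation (\ref{g}) has a formal solution $\sum_{j\ge0}m^{-j}g_j$ with $g_0=\arsinh q$ and local coefficients $g_j$. Its truncation at order $J$ solves (\ref{g}) with $q$ changed by $O(m^{-J-1})$. By (\ref{contr}) the series is therefore asymptotic to $g$ in $L^1\cap L^\infty$, uniformly on bounded subsets of $\Sch$. The series for $\tilde g$ is obtained by $m\to-m$. From (\ref{bc}) and (\ref{pencil}) we then get
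\[
\gamma\sim-\sum_{n\ge0}m^{-2n}\gamma_{-n}\;,\qquad\gamma_0=(q/F)_x\;,\qquad\D_2\gamma_{-n-1}=\D_1\gamma_{-n}\;,
\]
with local $\gamma_{-n}\in\Sch$.

These relations determine the $\gamma_{-n}$, because $\D_2$ is injective on $\Sch$. To see this, let $\D_2v=0$ and put $f_1=\partial^{-1}v$, $f_2=\partial^{-1}qv$. Then $f_1=-qf_2$, and $f_1^2+f_2^2=F^2f_2^2$ has derivative zero. As $f_2(+\infty)=-f_2(-\infty)$, this constant is zero, so $v=0$. Thus the $\gamma_{-n}$ are the gradients of the local charges of \cite{br}. Integration along the segment from $0$ to $u$ gives
\begin{equation}
\log\Delta(m)\sim-\sum_{n\ge0}m^{1-2n}H_{-n}\;,\qquad m\to\infty\;.\label{local}
\end{equation}
Finally, inserting either expansion for $\gamma'$ in (\ref{inv}) gives $\int\gamma\,\D_1\gamma_n=0$. We have proved the following.

\begin{theorem}\label{t1}
For $u\in\Sch$ and $m>0$, $\Delta(m)=e^{mG(m)}$. The odd coefficients of $\log\Delta$ at $m=0$ are the nonlocal charges, given by (\ref{hn}). Its coefficients at infinity are the local charges, as in (\ref{local}). The determinant is constant along Schwartz solutions of every flow (\ref{lenard}), where for $n\ge1$ we require $\gamma_1,\dots,\gamma_{n+1}\in\Sch$.
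\end{theorem}

\section{Global Solutions:}

We now subtract the leading term of (\ref{local}) and study the conserved quantity
\[
\alpha(m)=E-G(m)\;,
\]
which is defined and continuous for $u\in H^1$. Let $\Phi(a)=\sqrt{1+a^2}$ and $\beta(a,a')=\Phi(a)-\Phi(a')-\Phi'(a')(a-a')$. Put $\rho=q-\sinh g=g_x/m$. Since $\int\rho\tanh g=0$, we have $\alpha=\int\beta(q,\sinh g)$. From $\Phi''=\Phi^{-3}$ and (\ref{max}),
\begin{equation}
\tfrac12\|F\|_\infty^{-3}\|\rho\|^2\le\alpha\le\tfrac12\|\rho\|^2\;.\label{ar}
\end{equation}
We compare $\|\rho\|$ with the seminorm $K(m)=K(m;u)$ given, with the unitary Fourier transform, by
\[
K(m)^2=\|(m+\partial)^{-1}q_x\|^2=\int d\xi\,\frac{\xi^2}{m^2+\xi^2}\,|\hat q(\xi)|^2\;.
\]
First, $q_x=(m+\partial)\rho+m(\cosh g-1)\rho$. Hence $K\le\|\cosh g\|_\infty\|\rho\|\le\|F\|_\infty\|\rho\|$.

Conversely, for any $h\in H^1$,
\[
m\int\rho\,(\sinh g-h)=\int gh_x=\int(g-\arsinh h)\,h_x\ge-\|\sinh g-h\|\,\|h_x\|\;.
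\]
Expanding the square of $q-h=\rho+(\sinh g-h)$, we obtain $\|\rho\|^2\le\|q-h\|^2+m^{-2}\|h_x\|^2$. The right side equals $K^2$ for $h=m^2(m^2-\partial^2)^{-1}q$. Together with (\ref{ar}) this gives, with no smallness assumption,
\begin{equation}
\tfrac12\|F\|_\infty^{-5}\,K(m)^2\le\alpha(m)\le\tfrac12K(m)^2\;.\label{coerc}
\end{equation}
Conservation of $\alpha$ therefore implies
\begin{equation}
K(m;u(t))\le\|F(t)\|_\infty^{5/2}\,K(m;u(0))\quad\hbox{for all }m>0\;.\label{env}
\end{equation}

The family $\alpha(m)$ also controls the slope. Let $y$ be the arclength of the graph of $u$, so $dy=F\,dx$. Put $\theta=\arctan(\sinh g)$ and $\varphi=w-\theta$. Then (\ref{g}) takes the form of the bicycle equation, and
\[
\theta_y=m\sin\varphi\;,\qquad\alpha=\int dy\,(1-\cos\varphi)\;.
\]
Differentiating the first relation in $m$ and solving for $\partial_m\theta$, we find
\[
\partial_m\theta(y)=\int_{-\infty}^ydy'\,\sin\varphi(y')\,\exp\Big(-m\int_{y'}^y\cos\varphi\Big)\;.
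\]
The modulus of the integrand is the product of the two functions
\[
\sqrt{1\pm\cos\varphi(y')}\;\exp\Big(\mp\frac m2\int_{y'}^y(1\pm\cos\varphi)\Big)\;.
\]
Their squares are exact derivatives in $y'$, with integrals at most $1/m$ and $(e^{m\alpha}-1)/m$, respectively. By the Cauchy-Schwarz inequality, $|\partial_m\theta|\le m^{-1}\sqrt{e^{m\alpha}-1}$. As $m\to0$, $\theta\to0$ uniformly by (\ref{contr}). As $m\to\infty$, $\theta\to w$ in $L^2$, because $\|\rho\|\le K\to0$. Hence
\begin{equation}
\|w\|_\infty\le\Gamma(u)\equiv\int_0^\infty\frac{dm}m\,\sqrt{e^{m\alpha(m)}-1}\;.\label{slope}
\end{equation}

To estimate $\Gamma$ we introduce the norm
\[
\|u\|_X=\int_0^\infty\frac{dm}{\sqrt m}\,K(m;u)\;,
\]
which is invariant under (\ref{scale}). Let $\Pi_j$, $j\in\mathbb{Z}$, be the Littlewood-Paley projections. We have $K(m)\lesssim\sum_j\min(1,2^j/m)\|\Pi_jq\|$, and $K(m)\gtrsim\|\Pi_jq\|$ for $2^j\le m\le2^{j+1}$. So $\|u\|_X$ is equivalent to $\sum_j2^{3j/2}\|\Pi_ju\|$, and $\|u\|+\|u\|_X$ is an equivalent norm on $B^{3/2}_{2,1}$.

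Since $K$ decreases in $m$ and $mK$ increases, each of the integrals of $m^{-1/2}K$ over $(0,\mu)$ and $(\mu,\infty)$ is at least $2\sqrt\mu\,K(\mu)$. Thus $m\alpha\le\frac12mK^2\le\|u\|_X^2/32$. Using $e^a-1\le ae^a$, we get
\begin{equation}
\Gamma(u)\le\frac1{\sqrt2}\,\|u\|_X\,e^{\|u\|_X^2/64}\;.\label{gx}
\end{equation}
In particular $\|u\|_X\le2$ implies $\Gamma(u)\le\sqrt2\,e^{1/16}<1.51<\pi/2$.

We turn to the Cauchy problem. By a solution we mean $u\in C(I;H^1)$ that satisfies (\ref{sp}) in the sense of distributions, with $u_x$ bounded on compact time intervals. We use the standard local theory \cite{sw,ssk}. Data in $H^k$, $k\ge2$, have a solution in $C(I;H^k)$, and by the energy estimates it continues as long as $\|u\|_\infty+\|u_x\|_\infty$ stays bounded. We call a function smooth if it lies in every $H^k$.

The difference $z=u-U$ of two solutions satisfies
\begin{equation}
\frac d{dt}\|z\|^2=\frac13\int z\,(u^3-U^3)_x=\int\Big(U+\frac z3\Big)U_x\,z^2\;.\label{diff}
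\end{equation}
To justify this, restrict to frequencies $|\xi|>\varepsilon$, where $\partial^{-1}$ is bounded and skew, and let $\varepsilon\to0$. Hence solutions are unique, and the case $U=0$ shows that $\|u\|$ is conserved. Next, integration over unit intervals gives, for any $z\in H^1$,
\begin{equation}
\|z\|_\infty\le\|z\|+\sqrt\nu+\nu\;,\qquad\nu=\int dx\,\min(z_x^2,|z_x|)\;.\label{sup}
\end{equation}
So $\|u\|_\infty\le C_0\equiv\|u\|+\sqrt{3E}+3E$. For smooth solutions $C_0$ is conserved, and (\ref{forms}) gives
\begin{equation}
\|w(t)\|_\infty\le\|w(0)\|_\infty+C_0|t|\;.\label{life}
\end{equation}

Let $u_0\in B^{3/2}_{2,1}$, a space contained in $H^1\cap W^{1,\infty}$. Choose $T>0$ with $\|w(0)\|_\infty+C_0T<\pi/2$, and take smooth $u_0^n\to u_0$ in $B^{3/2}_{2,1}$. By (\ref{life}), for large $n$ the solutions $u^n$ exist on $[-T,T]$ with uniformly bounded slopes. By (\ref{diff}) they form a Cauchy sequence in $C([-T,T];L^2)$.

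To improve this convergence, let $\tau_\mu(z)=\int_\mu^\infty dm\,m^{-1/2}K(m;z)$. We have $K(m;z)\le\|z_x\|\le\mu\|z\|+\sqrt2K(\mu;z)$ and $2\sqrt\mu\,K(\mu;z)\le\tau_\mu(z)$. Therefore
\begin{equation}
\|z\|_X\le2\mu^{3/2}\|z\|+3\tau_\mu(z)\;.\label{tail}
\end{equation}
By (\ref{env}), $\tau_\mu(u^n(t))\le C\tau_\mu(u_0^n)$. Since $u_0^n$ converges in $X$, this tends to zero as $\mu\to\infty$, uniformly in $n$ and $t$. Applying (\ref{tail}) to $u^n-u^{n'}$, we see that $u^n$ converges in $C([-T,T];B^{3/2}_{2,1})$.

The limit is a solution. It conserves $E$ and every $G(m)$, and it obeys (\ref{env}) and (\ref{life}). The same argument can now be repeated for any convergent sequence of data, smooth or not, and gives continuous dependence. If $\Gamma(u_0)<\pi/2$, then (\ref{slope}) and the conservation of $\Gamma$ let us iterate with a fixed $T$, so the solution is global. Finally, $\int_0^\infty dm\,m^{2s-3}K^2$ is a constant multiple of $\|u\|_{\dot H^s}^2$ for $1<s<2$. Also $K\to\|u_x\|$ as $m\to0$ and $mK\to\|u_{xx}\|$ as $m\to\infty$. With (\ref{env}) we arrive at the following result.

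\begin{theorem}\label{t2}
The SP equation is locally well posed in $B^{3/2}_{2,1}$ for data of any size. If $u_0\in B^{3/2}_{2,1}$ and $\|u_0\|_X\le2$, or more generally $\Gamma=\Gamma(u_0)<\pi/2$, the solution lies in $C(\R;B^{3/2}_{2,1})$. It is smooth if $u_0$ is smooth, and for all $t$
\[
\|u_x(t)\|_\infty\le\tan\Gamma\;,\qquad\|u(t)\|_{\dot H^s}\le(\cos\Gamma)^{-5/2}\,\|u_0\|_{\dot H^s}\;,\quad1\le s\le2\;.
\]
\end{theorem}

This covers small data in $H^s$ for every $s>3/2$. Since $\|u\|_X^2\le16\|u_x\|\|u_{xx}\|$, it contains the small data theorem of \cite{ps} up to the value of the constant. It also allows $EH_{-1}$ to be arbitrarily large or infinite.

The same condition gives global Schwartz solutions of the EB equation. Let $u_0\in\Sch$ with $\Gamma(u_0)<\pi/2$. Evolve the curvature $\kappa=w_y$ of its graph by $\kappa_t=\kappa_{yyy}+\frac32\kappa^2\kappa_y$, which is globally solvable in $\Sch$ \cite{kato}. The angle $w=\int_{-\infty}^y\kappa$ stays in $\Sch$ because $\int\kappa=0$ is conserved. The equations $Z_y=e^{iw}$ and $Z_t=(\frac12\kappa^2+i\kappa_y)e^{iw}$ are compatible, and they define a curve $Z=x+iu$ starting from the given graph. While $\|w\|_\infty<\pi/2$ this curve is the graph of a Schwartz function with $u_t=\kappa_x$, which is (\ref{eb}). By Theorem~\ref{t1} and (\ref{slope}), $\|w\|_\infty\le\Gamma(u_0)$ during that time. Hence the curve remains a graph for all $t$.

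\section{Wave Breaking from Small Data:}

Write $B_{p,r}=B^{1+1/p}_{p,r}$, with $1\le p,r\le\infty$. Its norm is $\|u\|_p$ plus the homogeneous norm, which is the $\ell^r$ norm of the sequence $2^{j(1+1/p)}\|\Pi_ju\|_p$. These spaces, and their homogeneous versions, increase with $p$ and $r$. So Theorem~\ref{t2} applies to small data when $r=1$ and $p\le2$. We show that in all other cases there are arbitrarily small Schwartz data that break. By (\ref{sup}), a smooth solution can only end by breaking.

Suppose first that $r>1$. Let $U$ be a smooth solution with nonzero datum $U_0\in\Sch$. After a translation and a change of sign, $U_0(0)>0$. Choose $1/r<\eta<1$ and a real $\psi\in\Sch$ with $\psi'(0)=1$ and $\hat\psi$ supported in $1\le|\xi|\le2$. Put
\[
f_N(x)=N^{-\eta}\sum_{j=N+1}^{2N}2^{-j}\psi(2^jx)\;.
\]
Then $\|f_N\|_{B_{p,r}}\lesssim N^{1/r-\eta}\to0$ and $\|f_N\|_{H^1}\to0$, while $f_N'(0)=N^{1-\eta}\to\infty$. We claim that the lifespan of the solution $u_N$ with datum $U_0+f_N$ tends to zero.

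Otherwise $U$ and a subsequence of the $u_N$ are smooth on a common interval $[0,T]$. The $u_N$ are uniformly bounded by (\ref{sup}), so $z=u_N-U\to0$ in $C([0,T];L^2)$ by (\ref{diff}). Conservation of $E$ gives, uniformly in $t$,
\[
\int\beta(u_{N,x},U_x)=E(u_N)-E(U)+\int z\,\partial_x\Phi'(U_x)\to0\;.
\]
Since $U_x$ is bounded, $\beta(u_{N,x},U_x)\gtrsim\min(z_x^2,|z_x|)$. By (\ref{sup}), $u_N\to U$ uniformly on $\R\times[0,T]$.

The characteristics $\dot x=-\frac12u_N^2$ have bounded speed. Hence there is $t_1>0$, independent of large $N$, such that $u_N\ge U_0(0)/2$ for $0\le t\le t_1$ on the characteristic from the origin. By (\ref{forms}), $w$ grows along it by at least $t_1U_0(0)/2$. But its initial value tends to $\pi/2$, which contradicts $w<\pi/2$. This proves the claim. Note that $U_0$ can be as small as we like.

Suppose now that $r=1$ and $p>2$. By the embeddings we may assume $p<\infty$. Small data now have small slope, so a different mechanism is needed. We let $N$ small breathers with different velocities collide in phase. Multibreather solutions were constructed in \cite{mat1}, and the addition of amplitudes in such collisions is known for the mKdV equation \cite{slp}. We derive the estimates we need, uniformly in $N$, by the dressing method \cite{ft}.

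Given distinct $\lambda_1,\dots,\lambda_{2N}$ in the upper half plane and lines $L_j\subset\mathbb{C}^2$, let
\begin{equation}
W(\lambda)=W_{2N}\cdots W_1\;,\qquad W_j=1-\frac{\lambda_j-\bar\lambda_j}{\lambda-\bar\lambda_j}\,P_j\;,\label{dress}
\end{equation}
where $P_j$ projects orthogonally on $W_{j-1}(\lambda_j)\cdots W_1(\lambda_j)L_j$. This rational matrix satisfies $W(\infty)=1$ and $W(\bar\lambda)^*W(\lambda)=1$. It is holomorphic in the upper half plane, where $\det W$ has just the simple zeros $\lambda_j$, and $\ker W(\lambda_j)=L_j$. These properties determine $W$, since the quotient of two such matrices has no poles. In particular $W$ does not depend on the order of the pairs $(\lambda_j,L_j)$. By (\ref{dress}) it depends smoothly on the lines.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices and $\Psi_0=\exp[-i(\lambda y-t/(4\lambda))\sigma_3]$. Take $\delta=\pi/(4N)$ and distinct $\mu_1,\dots,\mu_N\in[1,2]$. For $j\le N$ set
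\[
\lambda_j=\mu_je^{i\delta}\;,\quad L_j=\mathbb{C}\,\Psi_0(\lambda_j)(1,i)^T\;,\quad\lambda_{N+j}=-\bar\lambda_j\;,\quad L_{N+j}=\overline{L_j}\;.
\]
By uniqueness $\overline{W(-\bar\lambda)}=W(\lambda)$. So $W(0)$ is real and unitary with determinant one, and $W(0)=\exp(\frac i2w\sigma_2)$ for a real $C^\infty$ function $w(y,t)$.

The kernels of $\Psi=W\Psi_0$ at the points $\lambda_j$ do not depend on $(y,t)$. Hence $\Psi_y\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ have no poles at $\lambda_j$, nor, by unitarity, at $\bar\lambda_j$. Liouville's theorem gives
\begin{equation}
\Psi_y\Psi^{-1}=-i\lambda\sigma_3+\frac i2w_y\sigma_2\;,\qquad\Psi_t\Psi^{-1}=\frac i{4\lambda}(\sigma_3\cos w-\sigma_1\sin w)\;.\label{sg}
\end{equation}
Their compatibility condition is $w_{yt}=\sin w$. We need three properties of this solution.

(i) At $(y,t)=(0,0)$ all the lines are eigenspaces of $\sigma_2$, so the factors in (\ref{dress}) commute. On $(1,i)^T$ the matrix $W(0)$ acts by $\prod_{j\le N}\lambda_j/\bar\lambda_j=e^{2iN\delta}=i$. Thus $\cos w(0,0)=-1$.

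(ii) For $j\le N$, the ratio of the second to the first component of $L_j$ has modulus
\[
\exp\left[-2\mu_j\left(y+t/(4\mu_j^2)\right)\sin\delta\right]\;.
\]
Any sequence $(y,t)$ with $t\to-\infty$ has a subsequence along which all the lines converge and, for all but at most one $j$, the pair $L_j,L_{N+j}$ tends to a single coordinate axis. In the limit, place these pairs first in (\ref{dress}). Their factors are diagonal and cancel at $\lambda=0$. At most two factors remain, each unitary and within $2\delta$ of the identity. Hence there is $t_0<0$ at which $W(0)$ is within $5\delta$ of the identity for all $y$. For large $N$ we may therefore choose the branch of $w$ so that
\[
\|w(\cdot,t_0)\|_\infty\lesssim1/N\;.
\]
As $y\to\pm\infty$ all the lines tend to one axis exponentially, with all derivatives and locally uniformly in $t$. So $w$ is a $C^\infty$ function of $t$ with values in $\Sch$.

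(iii) Write $W=1+W^{(1)}/\lambda+\cdots$ at infinity, and put $Y=W(0)^{-1}\partial_\lambda W(0)$. The first equation in (\ref{sg}) reads $W_y=-i\lambda[\sigma_3,W]+\frac i2w_y\sigma_2W$. Expanding it at infinity and at zero gives
\[
\partial_yW^{(1)}_{11}=-\tfrac i8\,w_y^2\;,\qquad\partial_yY_{11}=i(1-\cos w)\;.
\]
By (\ref{dress}) the norms of $W^{(1)}$ and $Y$ are at most $2\sum_j{\rm Im}\,\lambda_j\le2\pi$. So $\int dy\,(w_y^2+1-\cos w)$ is bounded independently of $N$.

Now put $u=w_t$ and $x=y+\int_{-\infty}^y(\cos w-1)$. Then $u_y=\sin w$, $x_y=\cos w$ and $x_t=-\frac12u^2$. As long as $\|w\|_\infty<\pi/2$, $u$ is a Schwartz function of $x$ with $q=\tan w$. It satisfies the first equation in (\ref{forms}), which is (\ref{sp}). By (i) and (ii), the solution that starts at $t_0$ breaks before $t=0$.

At $t_0$, (ii) and (iii) give $\|q\|_\infty\lesssim1/N$ and $\|q\|_{H^1}\lesssim1$. Interpolating between $L^2$ and $L^\infty$,
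\[
\sum_j2^{j/p}\|\Pi_jq\|_p\lesssim N^{-1+2/p}\sum_j2^{j/p}\min(1,2^{-2j/p})\lesssim N^{-1+2/p}\;,
\]
which tends to zero because $p>2$. This is the homogeneous norm of $u$. The scaling (\ref{scale}), with $\lambda$ a large power of two, preserves it and makes $\|u\|_p$ small as well. This completes the proof of our last result.

\begin{theorem}\label{t3}
Let $1\le p,r\le\infty$. There is $\varepsilon>0$ such that every $u_0\in\Sch$ with $\|u_0\|_{B^{1+1/p}_{p,r}}<\varepsilon$ has a global smooth SP solution if and only if $r=1$ and $p\le2$. The same holds for the homogeneous norms. If $r>1$, and in particular in $H^{3/2}$, arbitrarily small Schwartz data can break in arbitrarily short time.
\end{theorem}

\section{Conclusion:}

The Lax operator of \cite{br} carries the nonlocal charges as well as the local ones, once Adler's trace is replaced by a Fredholm determinant. The two series are the expansions of one function of $m$ at the two ends of the half line. The values of this function at finite $m$ control the regularities between $H^1$ and $H^2$. This takes the global theory of the SP equation from $H^2$ down to $B^{3/2}_{2,1}$, the largest space in the scale $B^{1+1/p}_{p,r}$ in which smallness prevents breaking.

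We have not determined the best constant in the condition $\|u_0\|_X\le2$. For the EB equation we have proved global existence only for Schwartz data, and its well-posedness at critical regularity is not settled here.

\end{document}
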